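\documentclass[a4paper,11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,hyperref}
\allowdisplaybreaks

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\newcommand{\KL}[2]{D_{\mathrm{KL}}(#1\,\|\,#2)}
\newcommand{\E}{\mathbb E}
\newcommand{\one}{\mathbf 1}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\Cov}{Cov}

\title{Independent Q-learning in Zero-Sum Games:\\ Convergence with Few Actions, Failure with Many}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
An independent Q-learner draws an action from a Boltzmann distribution and updates the value of that action only. Convergence theorems for zero-sum games either change this rule, by importance weights or by slowing down the policy, or assume a high temperature. We show that whether the original rule converges depends on the number of actions. In every two-player zero-sum game with at most seven actions per player, it converges almost surely to the quantal response equilibrium (QRE), for arbitrary payoffs and any common positive temperature. In an explicit game with $49$ actions per player, it fails to converge with probability one, although each player has a strictly dominant action. With three players, it can fail with two actions each. Finally, we show that subtracting a clipped multiple of the agent's own soft value from its reward restores convergence in all weighted zero-sum polymatrix games. This correction keeps the QRE unchanged and needs neither importance weights nor a second timescale.
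\end{abstract}

\section{Introduction}\label{sec:intro}

Independent Q-learning is one of the oldest and simplest methods of multi-agent reinforcement learning \cite{WD92,CB98}. Each agent ignores the others, keeps one number per action, and moves the number of the action it has just played towards the reward it has just received. Zero-sum games are a natural first test for such a method, since they have a unique equilibrium once the agents explore with a Boltzmann distribution.

The theory for these games is mostly about other algorithms. The difficulty is that an action is updated only when it is played, so rare actions are learned more slowly than frequent ones. Leslie and Collins \cite{LC05} remove this effect by dividing the step size by the probability of the action, and prove convergence in two-player zero-sum games. The ``Q-learning dynamics'' of evolutionary game theory \cite{TVL03,SC03}, which converge in all weighted zero-sum polymatrix games \cite{LPS21}, also update all actions at the same rate. It is known that these dynamics describe the reweighted algorithm and can differ substantially from the original one \cite{KT10,GHB25}. To our knowledge, the following question has remained open.

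\medskip
\textit{Does independent Boltzmann Q-learning, without any reweighting, converge in zero-sum games? If it does not, is there a correction that keeps its updates bounded and its policy a function of its current Q-values?}

\paragraph{Model and Results.} We study the stochastic algorithm itself, in a repeated game in which each agent observes only its own reward (Section~\ref{sec:model}). All our statements concern the current policies, not their time averages.

Our main result is that the algorithm converges almost surely to the quantal response equilibrium (QRE) in every two-player zero-sum game with at most seven actions per player, whenever the players share a positive temperature (Theorem~\ref{thm:main}). The payoffs, the initial values and the ratio of the two learning rates are arbitrary. The proof uses a Lyapunov function that absorbs the unequal update frequencies. The payoff matrix then drops out, and what remains is an inequality between the R\'enyi and Shannon entropies of the equilibrium.

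The restriction on the number of actions cannot be removed. The equilibrium is locally stable for the mean dynamics whenever there are at most $34$ actions per player (Proposition~\ref{prop:local}). With $49$ actions there is a game in which the policies almost surely do not converge, and the same happens in a three-player zero-sum game with two actions each (Theorem~\ref{thm:fail}). So the answer to the first question is negative in general. The answer to the second is positive: if each agent subtracts a sufficiently large clipped multiple of its soft value from its reward, the algorithm converges in every weighted zero-sum polymatrix game, with any number of agents and actions and any positive temperatures (Theorem~\ref{thm:center}). We do not determine whether the unmodified rule converges globally in all two-player zero-sum games with $8$ to $48$ actions.

\paragraph{Other Related Works.} Cominetti, Melo and Sorin \cite{CMS10} analyze exactly the rule that we study, in general games. They prove convergence under a contraction condition, which asks that the temperature be large compared with the payoff differences. Bravo \cite{Bra16} studies a variant whose step sizes depend on action counts. Goll, Heitzig and Barfuss \cite{GHB25} find oscillations caused by unequal update frequencies in the Prisoner's Dilemma, which is not zero-sum.

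For zero-sum games at low temperature, Sayin et al.\ \cite{SZLBO21} extend the reweighted algorithm of \cite{LC05} to Markov games. Chen et al.\ \cite{CZMOW23} avoid importance weights and obtain finite-sample bounds, but they keep a separate policy that moves more slowly than the Q-values by a small factor. Algorithms designed specifically for bandit feedback attain polynomial last-iterate rates to Nash equilibrium \cite{CLWZ23,Zha26}. We do not compete with those rates; our subject is the behavior of the standard rule.

Our correction resembles relative value iteration \cite{ABB01} and reward centering \cite{NWTS24} in single-agent learning, and the soft value that we use is the mellowmax operator of \cite{AL17}. In the proofs we use the zero-sum cancellation behind the Lyapunov argument of Leonardos, Piliouras and Spendlove \cite{LPS21}, a reduction of Reeb and Wolf \cite{RW15} for the variance of information, and a non-convergence theorem of Pemantle \cite{Pem90}.

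\section{Game-Theoretic Preliminaries}\label{sec:prelim}

There is a finite set of players. Player $k$ has $n_k$ actions and a simplex $\Delta_k$ of mixed strategies, and $\Delta=\prod_k\Delta_k$. A \emph{polymatrix game} is given by matrices $A_{kl}\in\mathbb R^{n_k\times n_l}$ for $k\neq l$, some of which may be zero. At $x\in\Delta$, the reward vector and the payoff of player $k$ are
\[
r_k(x)=\sum\nolimits_{l\ne k}A_{kl}x_l,\qquad u_k(x)=x_k^\top r_k(x).
\]
Let $M_{kl}$ be the largest absolute value of an entry of $A_{kl}$, with $M_{kk}=0$, and let $M_k=\sum_lM_{kl}$. Thus $|u_k|\le M_k$.

\paragraph{Weighted Zero-Sum Polymatrix Games.} The game is \emph{weighted zero-sum} if $\sum_kw_ku_k$ vanishes on $\Delta$ for some weights $w_k>0$. A \emph{two-player zero-sum game} has $A_{21}=-A_{12}^\top$ and $w_1=w_2=1$. We use the zero-sum property through the identity \cite{LPS21}
\begin{equation}\label{eq:cancel}
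\sum\nolimits_kw_k(x_k-y_k)^\top\big(r_k(x)-r_k(y)\big)=0\qquad\text{for all }x,y\in\Delta .
\end{equation}
To see it, note that the left side is the coefficient of $s^2$ in the polynomial $\sum_kw_ku_k(y+s(x-y))$, which vanishes for $s\in[0,1]$.

\paragraph{Quantal Response Equilibrium.} Fix temperatures $T_k>0$. For $q\in\mathbb R^{n_k}$ define the \emph{Boltzmann distribution} and the \emph{soft value}
\[
\sigma_{ki}(q)=\frac{e^{q_i/T_k}}{\sum_je^{q_j/T_k}},\qquad V_k(q)=T_k\ln\Big(\frac1{n_k}\sum\nolimits_je^{q_j/T_k}\Big).
\]
A profile $p$ is a QRE \cite{MP95} if $p_k=\sigma_k(r_k(p))$ for all $k$. No player can gain more than $T_k\ln n_k$ by deviating from it. A QRE exists by Brouwer's theorem, and in a weighted zero-sum polymatrix game it is unique \cite{LPS21}. Indeed, if $x$ and $y$ are both QRE, then \eqref{eq:cancel} reads $\sum_kw_kT_k(x_k-y_k)^\top(\ln x_k-\ln y_k)=0$, which forces $x=y$. From now on $p$ denotes this QRE.

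We write $\KL{x}{y}=\sum_ix_i\ln(x_i/y_i)$ and $H(x)=-\sum_ix_i\ln x_i$. The \emph{varentropy} of a distribution $x$ is $v(x)=\sum_ix_i\ln^2x_i-H(x)^2$, the variance of $\ln x_i$ when $i$ is drawn from $x$.

\section{Joint-learning Model: Independent Q-learning}\label{sec:model}

\paragraph{Q-learning.} Player $k$ holds a vector $Q_k(t)\in\mathbb R^{n_k}$ with an arbitrary initial value. In round $t=0,1,\dots$ the players independently draw actions $i_k$ from $x_k(t)=\sigma_k(Q_k(t))$. Player $k$ receives the payoff $R_k(t)$ of the resulting action profile and changes only the entry $i=i_k$:
\begin{equation}\label{eq:update}
Q_{ki}(t+1)=Q_{ki}(t)+\alpha_t\lambda_k\big[R_k(t)-h_k\big(V_k(Q_k(t))\big)-Q_{ki}(t)\big].
\end{equation}
Here $\lambda_k>0$ is a personal learning rate, and the step sizes are deterministic with $0<\alpha_t\lambda_k\le1$. The offset is
\[
h_k(y)=\max\{-C_k,\min\{C_k,\kappa_ky\}\},\qquad \kappa_k\ge0,\quad C_k\ge3M_k .
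\]
\emph{Standard Q-learning} is the case $\kappa_k=0$ for all $k$, in which the offset vanishes. When $\kappa_k>0$ we speak of \emph{centered Q-learning}.

\paragraph{Mean Dynamics.} The conditional expectation of $Q(t+1)-Q(t)$ is $\alpha_tf(Q(t))$, where
\begin{equation}\label{eq:mean}
f_{ki}(Q)=\lambda_k\,x_{ki}\big[r_{ki}(x)-h_k(V_k(Q_k))-Q_{ki}\big],\qquad x_k=\sigma_k(Q_k).
\end{equation}
We call $\dot Q=f(Q)$ the \emph{mean dynamics}. Importance weighting would delete the factor $x_{ki}$ in \eqref{eq:mean}. The proofs for this section are in Appendix~\ref{app:model}.

\begin{proposition}[Rest Point and Boundedness]\label{prop:rest}
In a weighted zero-sum polymatrix game, $f$ has a unique zero $Q^*$, and $\sigma_k(Q_k^*)=p_k$. With $V_k^*=V_k(Q_k^*)$ and $h_k^*=h_k(V_k^*)$, we have
\[
Q_k^*=r_k(p)-h_k^*\one,\qquad h_k^*=\kappa_kV_k^*,\qquad |h_k^*|\le M_k .
\]
Both the algorithm and the mean dynamics stay in the box $\mathcal K$ defined by $\|Q_k\|_\infty\le\max\{\|Q_k(0)\|_\infty,\,M_k+C_k\}$ for all $k$.
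\end{proposition}

\begin{definition}[Global Convergence]\label{def:conv}
Q-learning is \emph{globally convergent} in a game if the following hold for every initial value.
\begin{enumerate}
\item[(a)] If $\sum_t\alpha_t=\infty$ and $\sum_t\alpha_t^2<\infty$, then $Q(t)\to Q^*$ and $x(t)\to p$ almost surely.
\item[(b)] If $\alpha_t=\alpha(t+1)^{-\gamma}$ with $\gamma\in(1/2,1)$, then $\E\|Q(t)-Q^*\|^2=O(t^{-\gamma})$.
\item[(c)] The mean dynamics converge to $Q^*$ at an exponential rate.
\end{enumerate}
The constants in (b) and (c) may depend on the game, the parameters and the initial value.
\end{definition}

\begin{remark}\label{rem:level}
Adding a constant to all of a player's rewards does not change which action is best. Under \eqref{eq:mean} it still moves the player's policy for a while, because the estimates of frequent actions respond first. So each player reacts to changes in the overall \emph{level} of its rewards. This reaction is absent from the reweighted algorithm. Section~\ref{sec:convergence} bounds it, and Section~\ref{sec:examples} turns it into an instability.
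\end{remark}

\section{Convergence of Independent Q-learning in Zero-sum Games}\label{sec:convergence}

We measure the distance to equilibrium in the space of Q-values, so that the level is taken into account. Put
\[
\theta_k=\frac{Q_k-Q_k^*}{T_k},\qquad z_k=\exp\Big(-\frac{V_k(Q_k)-V_k^*}{T_k}\Big).
\]
The definitions of $\sigma_k$ and $V_k$ give
\begin{equation}\label{eq:tilt}
x_{ki}=z_k\,p_{ki}\,e^{\theta_{ki}} .
\end{equation}

\begin{definition}[Lyapunov Function]
Let
\[
W(Q)=\sum_k\frac{w_kT_k}{\lambda_k}\sum_i\big(\theta_{ki}+e^{-\theta_{ki}}-1\big),\qquad \dot W=\nabla W^\top f .
\]
\end{definition}

The function $W$ is nonnegative and vanishes only at $Q^*$. It is chosen so that its gradient combines with the update frequencies: by \eqref{eq:tilt}, $(1-e^{-\theta_{ki}})x_{ki}=x_{ki}-z_kp_{ki}$.

\paragraph{Main Result.} For $\tau>0$, let $H_\tau(q)=(1-\tau)^{-1}\ln\sum_iq_i^\tau$ be the R\'enyi entropy, with $H_1=H$.

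\begin{theorem}[Convergence of Standard Q-learning]\label{thm:main}
In a two-player zero-sum game with $T_1=T_2=T>0$ and $n_1,n_2\le7$, standard Q-learning is globally convergent. The same holds for any numbers of actions if both equilibrium strategies satisfy
\begin{equation}\label{eq:renyi}
|H_\tau(p_k)-H(p_k)|\le|\ln\tau|\qquad\text{for all }\tau>0 .
\end{equation}
\end{theorem}

Condition \eqref{eq:renyi} holds, for example, in every game whose QRE is uniform.

\begin{proof}
The argument rests on three lemmas, which are proved in Appendix~\ref{app:conv}. The first two hold for all weighted zero-sum polymatrix games and all $\kappa_k\ge0$. Write $\varphi(z)=(z-1)\ln z\ge0$, abbreviate $h_k(V_k(Q_k))$ to $h_k$, and let
\[
e_k=p_k^\top\big(r_k(x)-r_k(p)\big)
\]
be the change in the level of player $k$'s rewards.

\begin{lemma}\label{lem:identity}
For every $Q$,
\begin{equation}\label{eq:identity}
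-\dot W=\sum_kw_k\Big[T_k\big(\KL{x_k}{p_k}+z_k\KL{p_k}{x_k}+\varphi(z_k)\big)+(1-z_k)(h_k-h_k^*-e_k)\Big].
\end{equation}
Moreover, $(1-z_k)(h_k-h_k^*)\ge0$ for each $k$.
\end{lemma}

\begin{lemma}\label{lem:drift}
Q-learning is globally convergent if, for every $Q$,
\begin{equation}\label{eq:drift}
-\dot W\ge\sum\nolimits_kw_kT_kz_k\KL{p_k}{x_k}.
\end{equation}
\end{lemma}

Only the terms $e_k$ in \eqref{eq:identity} can have the wrong sign. With two players they can be expressed through the equilibrium alone. Let $l$ be the opponent of $k$. Since $r_k(p)-T\ln p_k$ is a constant vector,
\[
e_l=p_l^\top A_{lk}(x_k-p_k)=-r_k(p)^\top(x_k-p_k)=-T(x_k-p_k)^\top\ln p_k .
\]
Substituting this in \eqref{eq:identity} and regrouping gives
\begin{equation}\label{eq:two}
-\frac{\dot W}T=\sum_{k=1,2}\Big[z_k\KL{p_k}{x_k}+\underbrace{\KL{x_k}{p_k}+(1-z_l)(x_k-p_k)^\top\ln p_k+\varphi(z_l)}_{B_k}\Big].
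\end{equation}
Let $\tau=z_l$. By the nonnegativity of relative entropy,
\[
\KL{x_k}{p_k}+(1-\tau)x_k^\top\ln p_k=\sum\nolimits_ix_{ki}\ln\frac{x_{ki}}{p_{ki}^\tau}\ge-\ln\sum\nolimits_ip_{ki}^\tau .
\]
Therefore
\[
B_k\ge(\tau-1)\ln\tau-(1-\tau)\big(H_\tau(p_k)-H(p_k)\big).
\]
Under \eqref{eq:renyi} the right side is nonnegative, so \eqref{eq:drift} holds and Lemma~\ref{lem:drift} applies. The first claim of the theorem now follows from the third lemma.

\begin{lemma}\label{lem:seven}
Every positive probability vector $q$ with at most seven entries satisfies $|H_\tau(q)-H(q)|\le|\ln\tau|$ for all $\tau>0$.
\end{lemma}

This completes the proof.
\end{proof}

Near the equilibrium, the first term in the bracket of \eqref{eq:two} can be used as well. This gives a larger range of game sizes.

\begin{proposition}[Local Stability]\label{prop:local}
Consider standard Q-learning in a two-player zero-sum game with $T_1=T_2$. If $v(p_1)<4$ and $v(p_2)<4$, then $Q^*$ is locally exponentially stable for the mean dynamics. This is always the case when $n_1,n_2\le34$.
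\end{proposition}

\paragraph{Centered Rewards.} In \eqref{eq:identity}, the offset $h_k-h_k^*$ acts directly against $e_k$. A large enough offset therefore handles any number of actions and players.

\begin{theorem}[Convergence of Centered Q-learning]\label{thm:center}
Consider a weighted zero-sum polymatrix game with positive temperatures. Suppose that all $\kappa_k$ are positive and that, for every player $l$,
\begin{equation}\label{eq:kappa}
\kappa_lT_l\ge3M_l\qquad\text{and}\qquad\sum_k\frac{w_kM_kM_{kl}}{\kappa_kT_k}\le w_lT_l .
\end{equation}
Then centered Q-learning is globally convergent.
\end{theorem}

Condition \eqref{eq:kappa} holds as soon as all $\kappa_k$ are large. For instance, suppose that every edge is zero-sum ($A_{lk}=-A_{kl}^\top$), that all $M_k\le1$, and that the players share a temperature $T\le1/3$. Then $\kappa_k=1/T^2$ and $C_k=3$ suffice, whatever the network and the numbers of actions. The proof of Theorem~\ref{thm:center} is in Appendix~\ref{app:center}.

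\section{Examples: Non-convergence in Competitive Games}\label{sec:examples}

We now show that Theorem~\ref{thm:main} extends neither to many actions nor to three players. Throughout this section, $\kappa_k=0$ and $\lambda_k=1$.

\paragraph{Two-agent Zero-Sum Games.} Both players have the actions $0,1,\dots,48$. Let $b(0)=0$ and $b(i)=1$ for $i\ge1$. Let $D$ be the matrix with $D_{11}=D_{22}=1$, $D_{12}=D_{21}=-1$ and all other entries zero. For any $\eta>0$, the first player's payoff and the common temperature are
\begin{equation}\label{eq:game2}
A_{12}(i,j)=b(j)-b(i)+\eta D_{ij},\qquad T=1/\ln81 .\tag{G2}
\end{equation}
So a player who chooses any action other than $0$ pays one unit to the opponent. The term $\eta D$ serves to make the sampling noise nondegenerate. For $\eta<1$, action $0$ is strictly dominant for both players. The QRE gives probability $81/129$ to action $0$ and $1/129$ to every other action.

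\paragraph{Network Zero-Sum Games.} Three players choose $b_1,b_2,b_3\in\{0,1\}$, with the common temperature $T=2/\ln3$ and the payoffs
\begin{equation}\label{eq:game3}
u_1=-2b_1+20b_2+b_3,\qquad u_2=20b_1-2b_2+b_3,\qquad u_3=-18b_1-18b_2-2b_3 .\tag{G3}
\end{equation}
This is a triangle of zero-sum games. Player $1$ wins $20(b_2-b_1)$ from player $2$, and each player $k\in\{1,2\}$ wins $18b_k+b_3$ from player $3$. Action $0$ is again strictly dominant, and the QRE gives it probability $3/4$.

\begin{theorem}[Non-convergence of Standard Q-learning]\label{thm:fail}
Let $\alpha_t=\alpha(t+1)^{-\gamma}$ with $\alpha\in(0,1]$ and $\gamma\in(1/2,1]$. In each of the games \eqref{eq:game2} and \eqref{eq:game3}, the rest point $Q^*$ is linearly unstable. From every initial value, with probability one, neither $Q(t)$ nor $x(t)$ has a limit.
\end{theorem}

The mechanism is the one described in Remark~\ref{rem:level}. Suppose that player $2$ chooses action $0$ more often. This lowers all of player $1$'s rewards. Player $1$'s estimate for action $0$ falls first, so player $1$ chooses action $0$ less often. That raises all of player $2$'s rewards, and player $2$'s estimate for action $0$ rises first. The initial change is thus reinforced. The proof is in Appendix~\ref{app:fail}.

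\begin{remark}
Dividing the payoffs, the temperature and the Q-values by the same constant does not change the policies. Dividing \eqref{eq:game2} by $\eta\ge1$ shows that for every $T\le1/\ln81$, standard Q-learning fails in some $49\times49$ zero-sum game with payoffs in $[-1,1]$. In contrast, Theorem~\ref{thm:center} applies to all of these games and to \eqref{eq:game3}.
\end{remark}

\section{Conclusions}\label{sec:conclusions}

Independent Boltzmann Q-learning does not converge in all zero-sum games, but it does converge in all two-player zero-sum games with at most seven actions per player and a common temperature. The obstruction is the learners' reaction to shifts in the level of their rewards. With two players, its strength is controlled by the spread of the equilibrium log-probabilities, and that spread is limited by the number of actions. Centering the rewards overcomes the obstruction in every weighted zero-sum polymatrix game.

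Several quantitative questions remain. For two players with a common temperature, the smallest number of actions that allows non-convergence lies between $8$ and $49$, and the smallest number that allows linear instability lies between $35$ and $49$. The constants in our rates involve the smallest action probability, which can be exponentially small in $1/T$. We have also not treated stochastic games, where a discounted continuation value enters the update with the opposite sign to our offset.

\appendix

\section{Omitted Proofs and Materials: Section~\ref{sec:model}}\label{app:model}

\begin{proof}[Proof of Proposition~\ref{prop:rest}]
All $x_{ki}$ are positive, so $f(Q)=0$ if and only if $Q_k=r_k(x)-h_k(V_k(Q_k))\one$ for all $k$. Adding a constant to $Q_k$ does not change $\sigma_k(Q_k)$. Hence at a zero of $f$ the profile $x$ is a QRE, that is, $x=p$.

Adding a constant to $Q_k$ adds the same constant to $V_k(Q_k)$. The zeros of $f$ therefore correspond to the solutions $y_k=V_k(Q_k)$ of
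\[
y_k+h_k(y_k)=V_k(r_k(p)).
\]
The left side is strictly increasing in $y_k$, and the right side lies in $[-M_k,M_k]$. The number $y_k=V_k(r_k(p))/(1+\kappa_k)$ satisfies $|\kappa_ky_k|\le M_k\le C_k$, so it is the unique solution. This proves the claims about $Q^*$.

Finally, \eqref{eq:update} replaces $Q_{ki}$ by a convex combination of itself and a number of absolute value at most $M_k+C_k$. Under \eqref{eq:mean}, each coordinate moves towards such a number. Both processes therefore stay in $\mathcal K$.
\end{proof}

\section{Omitted Proofs and Materials: Section~\ref{sec:convergence}}\label{app:conv}

\subsection{The Lyapunov Function}

\begin{proof}[Proof of Lemma~\ref{lem:identity}]
We have $\partial W/\partial Q_{ki}=(w_k/\lambda_k)(1-e^{-\theta_{ki}})$ and $Q_k=r_k(p)-h_k^*\one+T_k\theta_k$. By \eqref{eq:mean} and \eqref{eq:tilt},
\[
\dot W=\sum_kw_k(x_k-z_kp_k)^\top\big[r_k(x)-r_k(p)-(h_k-h_k^*)\one-T_k\theta_k\big].
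\]
We evaluate the three parts in turn. Writing $x_k-z_kp_k=(x_k-p_k)+(1-z_k)p_k$ and using \eqref{eq:cancel},
\[
\sum\nolimits_kw_k(x_k-z_kp_k)^\top\big(r_k(x)-r_k(p)\big)=\sum\nolimits_kw_k(1-z_k)e_k .
\]
Next, $(x_k-z_kp_k)^\top\one=1-z_k$. Finally, $\theta_{ki}=\ln(x_{ki}/p_{ki})-\ln z_k$, so
\[
(x_k-z_kp_k)^\top\theta_k=\KL{x_k}{p_k}+z_k\KL{p_k}{x_k}+(z_k-1)\ln z_k .
\]
Together these give \eqref{eq:identity}. For the last claim, $1-z_k$ has the sign of $V_k(Q_k)-V_k^*$, and the function $h_k$ is nondecreasing.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:drift}]
Below, $c_j$ denotes a positive constant that may depend on the game, the parameters and $\mathcal K$. On $\mathcal K$, all $x_{ki}$ and $z_k$ lie in a compact subset of $(0,\infty)$, and $W$ is bounded above and below by positive multiples of $\|Q-Q^*\|^2$. Put
\[
X^2=\sum\nolimits_k\|x_k-p_k\|_1^2,\qquad Z^2=\sum\nolimits_k(1-z_k)^2 .
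\]
By \eqref{eq:drift} and Pinsker's inequality, $-\dot W\ge c_1X^2$. Dropping nonnegative terms from \eqref{eq:identity} and using $|e_k|\le M_kX$, we also get
\[
-\dot W\ge\sum\nolimits_kw_k\big(T_k\varphi(z_k)-|1-z_k|\,|e_k|\big)\ge c_2Z^2-c_3ZX\ge\tfrac12c_2Z^2-c_4X^2 .
\]
A convex combination of the two bounds gives $-\dot W\ge c_5(X^2+Z^2)$. Since $\theta_{ki}=\ln(x_{ki}/p_{ki})-\ln z_k$, we have $W\le c_6(X^2+Z^2)$. Hence $\dot W\le-cW$ on $\mathcal K$ for some $c>0$, which proves (c) of Definition~\ref{def:conv}. We decrease $c$ if necessary so that $c\alpha_t\le1$ for all $t$.

The Hessian of $W$ is bounded on the convex set $\mathcal K$, and $\|Q(t+1)-Q(t)\|\le c_7\alpha_t$. Let $W_t=W(Q(t))$, and let $\mathcal F_t$ be the history before round $t$. Taylor's theorem gives
\begin{equation}\label{eq:recursion}
\E[W_{t+1}\mid\mathcal F_t]\le(1-c\alpha_t)W_t+c_8\alpha_t^2 .
\end{equation}
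Suppose that $\sum_t\alpha_t^2<\infty$. By the Robbins--Siegmund theorem \cite{RS71}, \eqref{eq:recursion} implies that almost surely $W_t$ converges and $\sum_t\alpha_tW_t<\infty$. If also $\sum_t\alpha_t=\infty$, the limit must be zero. This proves (a).

For the step sizes in (b), there is $t_0$ with $\alpha_{t+1}\ge\alpha_t-c\alpha_t^2/2$ for all $t\ge t_0$. Choose $B\ge2c_8/c$ with $\E W_{t_0}\le B\alpha_{t_0}$. If $t\ge t_0$ and $\E W_t\le B\alpha_t$, then \eqref{eq:recursion} gives
\[
\E W_{t+1}\le B\alpha_t-(cB-c_8)\alpha_t^2\le B(\alpha_t-c\alpha_t^2/2)\le B\alpha_{t+1}.
\]
Part (b) follows by induction.
\end{proof}

\subsection{Entropy Inequalities}

We first bound the varentropy. The reduction to distributions with two values follows Reeb and Wolf \cite{RW15}.

\begin{lemma}\label{lem:var}
Let $q$ be a probability vector with $n$ entries. If $n\le7$, then $v(q)\le33/20$. If $n\le34$, then $v(q)<4$.
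\end{lemma}

\begin{proof}
We may assume that $n\ge2$. We claim that, for $y>0$,
\begin{equation}\label{eq:var}
\ln(n-1)\le2\coth y-2y\quad\Longrightarrow\quad v(q)\le1/\sinh^2y .
\end{equation}
The function $v$ is continuous on the simplex, so we may assume that $q$ maximizes it. On the support of $q$, the partial derivatives
\[
\ln^2q_i+2\ln q_i+2H(q)(\ln q_i+1)
\]
are all equal. This expression is quadratic in $\ln q_i$, so $q$ takes at most two positive values. If it takes only one, then $v(q)=0$.

Otherwise, let $\rho$ be the total mass of the entries with the smaller positive value, and let $L>0$ be the logarithm of the ratio of the two values. Then $v(q)=\rho(1-\rho)L^2$. The larger value is at most $1-\rho$, and the smaller is at least $\rho/(n-1)$. Writing $(1-\rho)/\rho=e^{2s}$, we get $\rho(1-\rho)=1/(4\cosh^2s)$ and $L\le2s+\ln(n-1)$. By convexity and the hypothesis of \eqref{eq:var},
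\[
2\cosh s\ge2\cosh y+2(s-y)\sinh y=(2s+2\coth y-2y)\sinh y\ge L\sinh y .
\]
Hence $\sqrt{v(q)}=L/(2\cosh s)\le1/\sinh y$, which proves \eqref{eq:var}.

For $n\le7$, take $y=\ln(41/20)$. Then $\sinh y=1281/1640$ and $\cosh y=2081/1640$, so
\[
2\coth y-2y>3.249-1.436>\ln6,\qquad 1/\sinh^2y<1.64 .
\]
For $n\le34$, first take $\sinh y=1/2$. Then
\[
2\coth y-2y=2\sqrt5-2\ln\tfrac{1+\sqrt5}2>3.5>\ln33 .
\]
The inequality is strict, so it persists for a slightly larger $y$, and this gives $v(q)<4$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:seven}]
Let
\[
\psi(\tau)=\ln\sum\nolimits_iq_i^\tau-(1-\tau)H(q)=(1-\tau)\big(H_\tau(q)-H(q)\big).
\]
Then $\psi(1)=\psi'(1)=0$. Let $q^{(\tau)}$ be the distribution proportional to $(q_i^\tau)_i$. The second derivative $\psi''(\tau)$ is the variance of $\ln q_i$ under $q^{(\tau)}$, which equals $v(q^{(\tau)})/\tau^2$. So $\psi$ is convex and nonnegative, and the lemma is equivalent to $\psi\le\varphi$.

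\emph{Case $\tau\ge2/7$.} By Lemma~\ref{lem:var}, $\psi''(\tau)\le\frac{33}{20}\tau^{-2}$. Integrating twice from $1$ gives
\[
\psi(\tau)\le\tfrac{33}{20}(\tau-1-\ln\tau).
\]
The right side is at most $\varphi(\tau)$ exactly when
\[
G(\tau):=\ln\tau-\frac{33(\tau-1)}{20\tau+13}\ge0 .
\]
We compute
\[
G'(\tau)=\frac{(400\tau-169)(\tau-1)}{\tau(20\tau+13)^2}.
\]
Thus $G$ increases on $(0,169/400)$, decreases on $(169/400,1)$, and increases on $(1,\infty)$. Also $G(1)=0$ and $G(2/7)=165/131-\ln(7/2)>1.259-1.253>0$. Hence $G\ge0$ on $[2/7,\infty)$.

\emph{Case $\tau<2/7$.} The function $\varphi$ is convex. Let $\ell$ be its tangent line at $2/7$. By the first case, $\psi(2/7)\le\ell(2/7)$. Since $5/7>\ln2$, we also have
\[
\ell(0)=\tfrac57+\ln\tfrac72>\ln7\ge\psi(0).
\]
As $\psi$ is convex, $\psi\le\ell\le\varphi$ on $(0,2/7]$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:local}]
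Let $m_k=p_k^\top\theta_k$ and $s_k^2=\Var_{p_k}(\theta_k)$, so that $m_k^2+s_k^2=\sum_ip_{ki}\theta_{ki}^2$. By \eqref{eq:tilt}, as $\theta\to0$,
\[
1-z_k=m_k+O(\|\theta\|^2),\qquad(x_k-p_k)^\top\ln p_k=\Cov_{p_k}(\theta_k,\ln p_k)+O(\|\theta\|^2).
\]
Each of $\KL{x_k}{p_k}$ and $\KL{p_k}{x_k}$ equals $s_k^2/2+O(\|\theta\|^3)$. By \eqref{eq:two} and the Cauchy--Schwarz inequality,
\[
-\frac{\dot W}T\ge\sum_{k=1,2}\Big[s_k^2-\sqrt{v(p_k)}\,s_k|m_l|+m_l^2\Big]-O(\|\theta\|^3),
\]
where $l$ is the opponent of $k$. When $v(p_k)<4$, the bracket is a positive definite form in $(s_k,|m_l|)$. Thus $\dot W\le-cW$ near $Q^*$ for some $c>0$, which gives local exponential stability. The last claim follows from Lemma~\ref{lem:var}.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:center}}\label{app:center}

\begin{proof}
Let $d_l=\|x_l-p_l\|_1\le2$. Then $|e_k|\le\sum_lM_{kl}d_l\le2M_k$. By the sign statement in Lemma~\ref{lem:identity},
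\[
E_k:=(1-z_k)\big(e_k-(h_k-h_k^*)\big)\le|1-z_k|\,\big(|e_k|-|h_k-h_k^*|\big).
\]
We claim that $E_k\le e_k^2/(2\kappa_kT_k)$. This is clear if $|h_k-h_k^*|\ge|e_k|$.

Otherwise $|h_k-h_k^*|<2M_k$. Since $|h_k^*|\le M_k$, we get $|h_k|<3M_k\le C_k$, so the offset is not clipped. Therefore
\[
|h_k-h_k^*|=\kappa_k|V_k(Q_k)-V_k^*|=\kappa_kT_k|\ln z_k| .
\]
The first condition in \eqref{eq:kappa} now gives $|\ln z_k|<2/3$, so $|1-z_k|\le e^{2/3}|\ln z_k|\le2|\ln z_k|$. Hence
\[
E_k\le2|\ln z_k|\,\big(|e_k|-\kappa_kT_k|\ln z_k|\big)\le\frac{e_k^2}{2\kappa_kT_k},
\]
which proves the claim.

By Cauchy--Schwarz, $e_k^2\le M_k\sum_lM_{kl}d_l^2$. The second condition in \eqref{eq:kappa} and Pinsker's inequality then give
\[
\sum_kw_kE_k\le\sum_l\frac{d_l^2}2\sum_k\frac{w_kM_kM_{kl}}{\kappa_kT_k}\le\sum_lw_lT_l\KL{x_l}{p_l}.
\]
Inserting this in \eqref{eq:identity} yields \eqref{eq:drift}, and Lemma~\ref{lem:drift} completes the proof.
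\end{proof}

\section{Omitted Proofs and Materials: Section~\ref{sec:examples}}\label{app:fail}

We use the following form of Theorem~1 of \cite{Pem90}.

\begin{theorem}[Pemantle]\label{thm:pem}
Let $Q(t+1)=Q(t)+\alpha_t\big(f(Q(t))+\xi_t\big)$ be an adapted process with $\E[\xi_t\mid\mathcal F_t]=0$, where $f$ is smooth and $\alpha_t=\alpha(t+1)^{-\gamma}$ with $\gamma\in(1/2,1]$. Suppose that $f(Q^*)=0$ and that the Jacobian of $f$ at $Q^*$ has an eigenvalue with positive real part. Suppose also that there are $c,C>0$ and a neighborhood of $Q^*$ such that, whenever $Q(t)$ lies in it,
\[
\|\xi_t\|\le C\qquad\text{and}\qquad\E[(a^\top\xi_t)^+\mid\mathcal F_t]\ge c\quad\text{for every unit vector }a .
\]
Then $Q(t)\to Q^*$ has probability zero.
\end{theorem}

\begin{proof}[Proof of Theorem~\ref{thm:fail}]
In both games all players have the same equilibrium strategy. Let $\pi_0$ be its probability of action $0$, let $\pi_1$ be its probability of each other action, and let $\rho=1-\pi_0$. In \eqref{eq:game2} this strategy is indeed the QRE: the matrix $D$ annihilates it, so the reward of action $i$ is $\rho-b(i)$. In \eqref{eq:game3}, action $0$ always earns $2$ more than action $1$, and $e^{2/T}=3$.

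\emph{Step 1: linear instability.} Let $P_k=\operatorname{diag}(p_k)$. The linearization of \eqref{eq:mean} at $Q^*$ is
\[
\dot\theta_k=P_k\Big[\frac1T\sum\nolimits_{l\ne k}A_{kl}(P_l-p_lp_l^\top)\theta_l-\theta_k\Big].
\]
Consider the plane on which $\theta_1$ has the value $g_0$ at action $0$ and the value $g_1$ at all other actions, $\theta_2=-\theta_1$, and $\theta_3=0$ in \eqref{eq:game3}.

On this plane, to first order, the probability that player $2$ avoids action $0$ increases by $\rho(1-\rho)(g_0-g_1)$. The corresponding probability of player $1$ decreases by the same amount. All rewards of player $1$ therefore change by $\mu\rho(1-\rho)(g_0-g_1)$, where $\mu=1$ in \eqref{eq:game2} and $\mu=20$ in \eqref{eq:game3}. Those of player $2$ change by the opposite amount. The matrix $D$ contributes nothing, because actions $1$ and $2$ remain equally likely. The rewards of player $3$ do not change.

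So the plane is invariant. With $K=\mu\rho(1-\rho)/T$, the linearization on it is
\[
\begin{pmatrix}\dot g_0\\ \dot g_1\end{pmatrix}=\begin{pmatrix}\pi_0(K-1)&-\pi_0K\\ \pi_1K&-\pi_1(K+1)\end{pmatrix}\begin{pmatrix}g_0\\ g_1\end{pmatrix}.
\]
Its trace is positive exactly when $K>(\pi_0+\pi_1)/(\pi_0-\pi_1)$. In \eqref{eq:game2},
\[
K=\frac{48\cdot81}{129^2}\ln81>0.2336\cdot4.39>1.025=\frac{82}{80}=\frac{\pi_0+\pi_1}{\pi_0-\pi_1}.
\]
In \eqref{eq:game3}, $K=\frac{15}8\ln3>2=(\pi_0+\pi_1)/(\pi_0-\pi_1)$. In both games the Jacobian therefore has an eigenvalue with positive real part.

\emph{Step 2: the noise reaches every direction.} At $Q^*$, an action profile $\mathbf i=(i_k)_k$ produces the noise vector whose entry $(k,i_k)$ is $N_k(\mathbf i)=u_k(\mathbf i)-Q^*_{ki_k}$ for each $k$, and whose other entries are zero. We show that a vector $a$ orthogonal to all these vectors is zero. Orthogonality means that
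\begin{equation}\label{eq:orth}
\sum\nolimits_ka_{ki_k}N_k(\mathbf i)=0\qquad\text{for all }\mathbf i .
\end{equation}

In \eqref{eq:game2}, let $\beta_i=b(i)-\rho\ne0$. Then $N_1(i,j)=\beta_j+\eta D_{ij}$ and $N_2(i,j)=\beta_i-\eta D_{ij}$. The profiles with $i=0$ or $j=0$ give $a_{1i}/\beta_i=-a_{2j}/\beta_j$. So there is a constant $m$ with $a_{1i}=m\beta_i$ and $a_{2j}=-m\beta_j$ for all $i$ and $j$. At the profile $(1,1)$, \eqref{eq:orth} becomes $2m\beta_1\eta=0$. Hence $a=0$.

In \eqref{eq:game3}, let $\beta_k=b_k-1/4$. Then
\[
N_1=20\beta_2+\beta_3,\qquad N_2=20\beta_1+\beta_3,\qquad N_3=-18(\beta_1+\beta_2).
\]
Write $a_{kb_k}=m_k+n_k'\beta_k$. The left side of \eqref{eq:orth} is a multilinear polynomial in $(\beta_1,\beta_2,\beta_3)$ that vanishes on $\{-1/4,3/4\}^3$, so all its coefficients are zero. The linear terms give $20m_1=20m_2=18m_3$ and $m_1+m_2=0$. The quadratic terms give $n_1'=n_2'=18n_3'$ and $n_1'+n_2'=0$. Again $a=0$.

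Every action profile has positive probability, and the noise has mean zero. So at $Q^*$ we have $\E(a^\top\xi)^+=\frac12\E|a^\top\xi|>0$ for every unit vector $a$. This expectation is continuous in $(Q,a)$. By compactness of the unit sphere, it is bounded below on a neighborhood of $Q^*$, uniformly in $a$. The noise is bounded on $\mathcal K$, and $f$ is smooth because $\kappa_k=0$. By Theorem~\ref{thm:pem}, the event $Q(t)\to Q^*$ has probability zero.

\emph{Step 3: no other limit is possible.} The noise is bounded and $\sum_t\alpha_t^2<\infty$, so the martingale $\sum_t\alpha_t\xi_t$ converges almost surely. Its tail $\varepsilon(t)=\sum_{s\ge t}\alpha_s\xi_s$ then tends to zero. The sequence $\tilde Q(t)=Q(t)+\varepsilon(t)$ satisfies
\[
\tilde Q_{ki}(t+1)=\tilde Q_{ki}(t)+\alpha_tx_{ki}(t)\big[r_{ki}(x(t))+\varepsilon_{ki}(t)-\tilde Q_{ki}(t)\big].
\]
The weights $\alpha_tx_{ki}(t)$ lie in $(0,1]$. Their sum is infinite, because $x_{ki}$ is bounded below on $\mathcal K$.

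On the event that $x(t)$ converges to some $\bar x$, it follows that almost surely $Q_k(t)\to r_k(\bar x)$ for all $k$. Then $\bar x_k=\sigma_k(r_k(\bar x))$, so $\bar x=p$ and $Q(t)\to Q^*$. By Step~2 this event has probability zero. Convergence of $Q(t)$ would imply convergence of $x(t)$, so it has probability zero as well.
\end{proof}

\end{document}
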